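\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Img}{\mathrm{Im}}
\newcommand{\Spf}{\mathrm{Spf}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Kbar}{\bar{K}}
\newcommand{\okbar}{\mathcal{O}_{\bar{K}}}
\newcommand{\okey}{\mathcal{O}_K}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sS}{\mathscr{S}}

\begin{document}

\title{Canonical subgroups via formal group laws}
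\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a truncated Barsotti-Tate group of level $n$ over a complete discrete valuation ring of mixed characteristic $(0,p)$, with Hodge height less than $1/(p^{n-2}(p+1))$. Hattori constructed its canonical subgroup and established its properties by means of Breuil-Kisin modules. We deduce the whole of his theorem, for all $p$ at once, from a factorization of the power series of multiplication by $p$. The argument also shows that the canonical subgroup is free, and occurs in both ramification filtrations, without any further restriction on the Hodge height.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Fix a prime $p$, possibly $p=2$, and a complete discrete valuation field $K$ of mixed characteristic $(0,p)$, with uniformizer $\pi$ and algebraic closure $\Kbar$. We write $v$ for the valuation of $\Kbar$ with $v(p)=1$. The valuation of a vector or a matrix is the least valuation of its entries. For $i>0$, the quotients of $\okey$ and $\okbar$ by the elements of valuation at least $i$ are denoted by $\cO_{K,i}$ and $\cO_{\Kbar,i}$, and $\sS_i$ stands for $\Spec(\cO_{K,i})$.

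A canonical subgroup is a distinguished lift of the kernel of Frobenius. In dimension one, Katz and Lubin (\cite{Ka}, \cite{Lu}) found it by inspecting the power series $[p](X)$ of the formal group. In higher dimension it has been constructed from $p$-adic vanishing cycles (\cite{AM}, \cite{Ti}), from Hodge-Tate maps and Harder-Narasimhan filtrations (\cite{Fa}), from displays and tropical geometry (\cite{Ra}) and from the cotangent complex (\cite[Section III.2]{Sch}). These constructions require a smaller Hodge height than that of Katz and Lubin. The one-dimensional bound was reached by Hattori (\cite{Ha1} for $p\geq 3$, \cite{Ha2} for all $p$) through the Breuil-Kisin classification. Nath (\cite{Na}) has recently obtained the same bound over perfectoid rings by prismatic Dieudonn\'e theory. Bijakowski (\cite{Bi1}) gave short proofs of several properties of the canonical subgroup, assuming that a subgroup of large degree exists. Our purpose is to prove Hattori's theorem directly from the series $[p](X)$.

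The statement involves the following notions. Let $\cG$ be a finite flat commutative group scheme over $\okey$ killed by $p^n$, with Cartier dual $\cG^\vee$ and module of invariant differentials $\omega_\cG$. If $\omega_\cG\simeq\oplus_l\okey/(a_l)$, its degree is $\deg(\cG)=\sum_l v(a_l)$. For a finite flat closed subgroup scheme $\cH$, we put $\cH^\bot=(\cG/\cH)^\vee\subseteq\cG^\vee$. Its points form the orthogonal of $\cH(\okbar)$ under the Cartier pairing. A point $x\in\cG(\okbar)$ is a homomorphism $\cG^\vee\to\mu_{p^n}$ over $\okbar$, and $x\mapsto x^*(dT/T)$ defines the Hodge-Tate map
\[
\HT_i:\cG(\okbar)\to\omega_{\cG^\vee}\otimes\cO_{\Kbar,i}.
\]
For positive rational numbers $i$ and $j$, the lower ramification subgroup $\cG_i$ is the scheme-theoretic closure of $\Ker(\cG(\okbar)\to\cG(\cO_{\Kbar,i}))$, and the upper one $\cG^j$ is defined as follows (\cite[Section 2]{AM}). Present the affine algebra of $\cG$ as $\okey[T_1,\ldots,T_r]/(u_1,\ldots,u_s)$, with the zero section at the origin, and form the affinoid
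\begin{equation}\label{tube}
Z^j=\{z\in\okbar^r\mid v(u_l(z))\geq j\text{ for all }l\}.
\end{equation}
The points of $\cG$ in the geometric connected component of the origin form a subgroup, whose closure is $\cG^j$. We put $\cG^{j+}=\cup_{j'>j}\cG^{j'}$ for $j\geq 0$. When $\cG$ is a Barsotti-Tate group or a truncated one, its Hodge height $\Hdg(\cG)\in[0,1]$ is the truncated valuation of the determinant of the Verschiebung on $\Lie(\cG[p]^\vee\times\sS_1)$.

\begin{thm}\label{main}
Suppose that $\cG$ is a truncated Barsotti-Tate group over $\okey$ of level $n$, whose height $h$, dimension $d$ and Hodge height $w$ satisfy $0<d<h$ and $w<1/(p^{n-2}(p+1))$. Put
\[
\rho=\frac{w}{p(p-1)},\qquad i_n=\frac{1}{p^{n-1}(p-1)}-\frac{w}{p-1},\qquad \delta=\frac{w(p^n-1)}{p-1},
\]
so that the condition on $w$ reads $\rho<i_n$. Define the level $n$ canonical subgroup by $\cC_n=\cG_{i_n}$.
\begin{enumerate}
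\item The order of $\cC_n$ is $p^{nd}$, and $\cC_n\times\sS_{1-p^{n-1}w}$ is the kernel of the iterated Frobenius $F^n$ on $\cG\times\sS_{1-p^{n-1}w}$. Furthermore:
\begin{enumerate}[(a)]
\item $\deg(\cG/\cC_n)=\delta$.
\item The level $n$ canonical subgroup of $\cG^\vee$ is $\cC_n^\bot=(\cG/\cC_n)^\vee$.
\item $\cC_n=\cG_i=\cG^{p^ni+\delta}$ whenever $\rho<i\leq i_n$.
\end{enumerate}
\item The group of points of $\cC_n$ has the following structure:
\begin{enumerate}[(a)]
\setcounter{enumii}{3}
\item $\cC_n(\okbar)\simeq(\bZ/p^n\bZ)^d$.
\item For $1\leq m<n$, the closure of $\cC_n(\okbar)[p^m]$ is the level $m$ canonical subgroup $\cC_m$ of $\cG[p^m]$.
\end{enumerate}
\item If $w<(p-1)/p^n$, then $\cC_n(\okbar)=\Ker(\HT_{n-\delta})$.
\item We have $\cC_n=\cG^{j+}$ whenever
\[
w(p^n+p^{n-1}-1)/(p-1)\leq j<(p-w)/(p-1).
\]
\end{enumerate}
\end{thm}

This contains \cite[Theorem 1.1]{Ha2}. Indeed, for $n=1$ the parts (c) and (4) give $\cC_1=\cG_{(1-w)/(p-1)}=\cG^{pw/(p-1)+}$. The part (2) is stated there under the additional assumption $w<(p-1)/(p^n-1)$. The part (4) is stated there for $w<1/(2p^{n-1})$ and $pw(p^n-1)/(p-1)^2\leq j<p(1-w)/(p-1)$, and this interval lies in ours because $p^n+p^{n-1}-1\leq p+p^2+\cdots+p^n$. The subgroup $\cG_{i_n}$ was studied for $w<(p-1)/p^n$ by Rabinoff (\cite{Ra}), who proved that it is free of rank $d$, and by Hattori (\cite{Ha3}), who identified it with his canonical subgroup. Rabinoff asks in his introduction whether the one-dimensional bound suffices for his result. Theorem \ref{main} shows that it does over a discretely valued field.

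The proof rests on one computation. In suitable coordinates, the equations $f=(f_1,\ldots,f_d)$ of the $p$-torsion of the formal group have the same shape as in dimension one (Lemma \ref{normal}). A fixed point argument then factors them as
\[
f=Mg,\qquad g_l=X_l^p-\mu t_l(X),\qquad v(\mu)=1-w,
\]
where $\det(M)$ has constant valuation $w$ on the ball $v(x)>\rho$ (Proposition \ref{factor}). The $g_l$ are the equations of the level one canonical subgroup, and the theorem follows from them by comparing valuations and orders. No classification of group schemes, Dieudonn\'e theory or duality theorem for ramification filtrations is used. The general facts that we do use are recalled at the start of Section \ref{formal}.

Several ingredients are borrowed. Coordinates which linearize the $(p-1)$-st roots of unity are used in \cite{Ka} and, in any dimension, in \cite[Section 1]{Ti2}. Parametrizing a formal group by a sum of curves is a standard device of Cartier theory (\cite{La}). Successive approximation under the condition $w<p/(p+1)$ occurs in \cite{Ha1} and \cite{Na}, where it is applied to Frobenius modules, and \cite{Sch} also proceeds by deforming the Frobenius kernel. The passage to level $n$ by successive quotients and the easy inclusion in (3) follow \cite{Fa}. Freeness is obtained by counting $p$-torsion points, as in \cite{Ra}. To locate $\cG^j$ we use an empty annulus and the surjectivity of finite flat maps, as Tian does in \cite{Ti2}, the latter idea going back to \cite{AM}.

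\section{Formal groups of Barsotti-Tate groups}\label{formal}

Let $\Gamma$ be a Barsotti-Tate group over $\okey$ of height $h$ and dimension $d$, with $0<d<h$. Put $A=\okey[[X_1,\ldots,X_d]]$ and $I=(X_1,\ldots,X_d)$, and let $D=\{x\in\okbar^d\mid v(x)>0\}$ be the open unit ball. Besides the formalism of isogenies, Cartier duality, Frobenius and Verschiebung, we need three facts, valid for every $p$.

\begin{enumerate}[(A)]
\item (\cite[Th\'eor\`eme 4.4 (e)]{Il}) If the residue field of $K$ is perfect, every truncated Barsotti-Tate group of level $n$ over $\okey$ is the $p^n$-torsion of a Barsotti-Tate group over $\okey$.

\item (\cite[Section 2.2]{Ta}) There is a formal Lie group $\hat\Gamma\simeq\Spf(A)$, functorial in $\Gamma$, on which $[p]$ is finite flat and such that the unit component $\Gamma[p^n]^0$ is $\Spec(A/([p^n](X)))$.

\item (\cite[Proposition 2]{Fa}, see also \cite[Section 1]{Bi2}) We have $\Hdg(\Gamma)=\Hdg(\Gamma^\vee)$. Thus the Hodge height may be computed on $\Lie(\Gamma\times\sS_1)$.
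\end{enumerate}

By (B), for an isogeny $\phi:\Gamma\to\Gamma'$ the components of the series $\phi(X)$ generate the ideal of $\Ker(\phi)^0$. Hence $\omega_{\Ker(\phi)}$ is the cokernel of $\phi^*:\omega_{\Gamma'}\to\omega_\Gamma$, and $\deg(\Ker(\phi))=v(\det\phi^*)$ is additive under composition. In particular, $\omega_{\Gamma[p^n]}=\omega_\Gamma/p^n\omega_\Gamma$ and $\deg(\Gamma[p^n])=nd$. The function $v$ on $D$ does not depend on the coordinates, and $\Gamma[p^n]_i(\okbar)$ is the set of $x\in D$ with $[p^n](x)=0$ and $v(x)\geq i$.

For the rest of this section, assume that $w=\Hdg(\Gamma)<p/(p+1)$, that is,
\begin{equation}\label{hyp}
p(1-w)>w,
\end{equation}
and put $\rho=w/(p(p-1))$. Tuples are regarded as column vectors. For a vector or a matrix $Y$, we write $Y^{[m]}$ for the result of raising each entry to the $m$-th power.

\begin{lem}\label{normal}
After a finite extension of $K$, there are coordinates $X$ on $\hat\Gamma$ and generators $f=(f_1,\ldots,f_d)$ of the ideal $([p](X))$ of the form
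\begin{equation}\label{eqnormal}
f=HX^{[p]}+pa+BX^{[p^2]},
\end{equation}
where $a\in I^{\oplus d}$, $B\in M_d(A)$, and $H=\diag(h_1,\ldots,h_d)\in M_d(\okey)$ satisfies $v(\det H)=w$.
\end{lem}

\begin{proof}
The ring $\bZ_p$ acts on $\hat\Gamma$. Replacing $X$ by $(p-1)^{-1}\sum_\zeta\zeta^{-1}[\zeta](X)$, where $\zeta$ runs over the $(p-1)$-st roots of unity in $\bZ_p$, we may assume $[\zeta](X)=\zeta X$. Since $[p]$ commutes with each $[\zeta]$, all its monomials then have degree congruent to $1$ modulo $p-1$. We have $[p](X)\equiv V(X^{[p]})\bmod p$, where $V$ is the Verschiebung, so the same holds for the monomials of $V$. Therefore $V(Y)$ has no terms of degree strictly between $1$ and $p$. (For $p=2$ this is vacuous.) Lift its linear part to $H_0\in M_d(\okey)$. By (C), $v(\det H_0)=w$.

By the theory of elementary divisors, and after adjoining finitely many $p$-th roots to $K$, we can write $H_0Q^{[p]}=Q'H$ with $Q,Q'\in\GL_d(\okey)$ and $H$ diagonal. If $q_l$ and $q'_l$ are the columns of $Q$ and $Q'$, then
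\[
[p](q_lX_l)\equiv V(q_l^{[p]}X_l^p)\equiv q'_lh_lX_l^p \mod (p,X_l^{p^2}).
\]
Writing $\oplus$ for the group law, put
\[
\alpha(X)=q_1X_1\oplus\cdots\oplus q_dX_d,\qquad \beta(X)=q'_1X_1\oplus\cdots\oplus q'_dX_d.
\]
These substitutions are invertible, since their linear parts are $Q$ and $Q'$. As $[p]$ is a homomorphism, we obtain
\[
[p](\alpha(X))\equiv\beta(HX^{[p]})\mod (p,X_1^{p^2},\ldots,X_d^{p^2}).
\]
So $f=\beta^{-1}\circ[p]\circ\alpha$, which has no constant term, is of the form \eqref{eqnormal}. It generates the same ideal as $\alpha^{-1}\circ[p]\circ\alpha$, which is multiplication by $p$ in the coordinates given by $\alpha$.
\end{proof}

We keep these coordinates and put $\mu=p/\det H$, so that $v(\mu)=1-w$.

\begin{prop}\label{factor}
There exist $t\in I^{\oplus d}$ and $M\in M_d(A)$ such that
\[
f=Mg,\qquad\text{where } g=X^{[p]}-\mu t,
\]
and such that $H^{-1}M(x)\in\GL_d(\okbar)$ for every $x\in D$ with $v(x)>\rho$.
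\end{prop}

\begin{proof}
We divide $f$ by $g$ for an arbitrary $t\in I^{\oplus d}$, and then choose $t$ so that the remainder vanishes. Let $t^\sigma$ be obtained from $t$ by raising all coefficients to the $p$-th power. Define $e(t)$ and $s(t)$ by
\[
t^{[p]}=t^\sigma(X^{[p]})+p\,e(t),\qquad \mu\, s(t)=t^\sigma(\mu t)+p\,e(t).
\]
Since $t^\sigma$ has no constant term and $\mu$ divides $p$, both lie in $I^{\oplus d}$, and each of their coefficients is a polynomial over $\okey$ in the coefficients of $t$. In particular, $t\equiv t'\bmod\pi^m$ implies $s(t)\equiv s(t')\bmod\pi^m$.

As $g=X^{[p]}-\mu t$, we have
\[
X^{[p^2]}-\mu^pt^{[p]}=Ng,\qquad t^\sigma(X^{[p]})-t^\sigma(\mu t)=N'g,
\]
where $N$ is the diagonal matrix with entries $\sum_{k=0}^{p-1}(X_l^p)^k(\mu t_l)^{p-1-k}$ and $N'$ is some matrix over $A$. Thus $X^{[p^2]}=(N+\mu^pN')g+\mu^{p+1}s(t)$. With $M=H+B(N+\mu^pN')$, the formula \eqref{eqnormal} becomes
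\[
f=Mg+\mu H\,(t-\Theta(t)),\qquad \Theta(t)=-(\det H)H^{-1}a-\mu^pH^{-1}B\,s(t).
\]
The matrix $(\det H)H^{-1}$ is integral, and $v(\mu^pH^{-1})>0$ by \eqref{hyp}. Hence $\Theta$ is a contraction of the $\pi$-adically complete module $I^{\oplus d}$. For its fixed point $t$, we have $f=Mg$.

Let $v(x)>\rho$. Then $v(x_l^p)>p\rho$, and also $v(\mu t_l(x))>w/p+\rho=p\rho$ by \eqref{hyp}. So $v(N(x))>(p-1)p\rho=w$. Since $v(\mu^p)>w$ and $v(H^{-1})\geq -w$, the matrix $H^{-1}M(x)$ is integral and congruent to the identity modulo the maximal ideal.
\end{proof}

\section{Canonical subgroups}\label{cansub}

Ramification subgroups, scheme-theoretic closures, degrees, Hodge heights and Hodge-Tate maps are compatible with extensions $K'/K$ of complete discrete valuation fields, and $\okey\to\cO_{K'}$ is faithfully flat. So all the assertions of this section, and those of Theorem \ref{main}, may be verified after such an extension. We enlarge $K$ freely, in particular in order to apply (A) and Lemma \ref{normal}. Recall also that a finite flat closed subscheme of a finite flat group scheme over $\okey$ is determined by its $\okbar$-points, whose number is its rank.

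We begin with level one.

\begin{thm}\label{one}
Let $\Gamma$, $w$ and $\rho$ be as in Section \ref{formal}, with $w<p/(p+1)$. Put $b=(1-w)/(p-1)$ and $\cC=\cC(\Gamma)=\Gamma[p]_b$, and let $\phi:\Gamma\to\Gamma/\cC$ be the projection.
\begin{enumerate}
\item The group scheme $\cC$ has order $p^d$ and degree $d-w$, and $\cC=\Gamma[p]_i$ for $\rho<i\leq b$.
\item It is the only finite flat closed subgroup scheme of $\Gamma[p]$ which restricts to $\Ker(F)$ over $\sS_{1-w}$.
\item $\cC(\Gamma^\vee)=\cC^\bot$ in $\Gamma^\vee[p]$.
\item If $w<1/(p+1)$, then $\Hdg(\Gamma/\cC)=pw$.
\item If $x\in D$ and $v(x)<b$, then $v(\phi(x))=pv(x)$. If in addition $v(x)>\rho$, then $v([p](x))\leq pv(x)+w$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $f=Mg$ as in Proposition \ref{factor}. The inequality $v(x)<b$ means $pv(x)<v(\mu)+v(x)$, and $\rho<b$ by \eqref{hyp}. Hence, for $x\in D$,
\begin{align}
v(g(x))&=pv(x) &&\text{if } v(x)<b,\label{vg}\\
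v(g(x))\leq v(f(x))&\leq v(g(x))+w &&\text{if } v(x)>\rho.\label{vf}
\end{align}

(1) Since $g\equiv X^{[p]}\bmod\pi$, the sequence $g_1,\ldots,g_d,\pi$ is a system of parameters of the regular local ring $A$, and so is a regular sequence. Thus $A/(g)$ is free of rank $p^d$ over $\okey$. It defines a closed subscheme of $\Gamma[p]$, because $f=Mg$. By \eqref{vg}, every zero of $g$ satisfies $v(x)\geq b$. By \eqref{vf}, every zero of $f$ with $v(x)>\rho$ is a zero of $g$. Therefore
\[
\Gamma[p]_i=\cC=\Spec(A/(g))\qquad(\rho<i\leq b).
\]
The Jacobian matrices $f'(0)$ and $g'(0)$ present $\omega_{\Gamma[p]}$ and $\omega_\cC$. From $f'(0)=M(0)g'(0)$ we get $d=w+\deg(\cC)$.

(2) We have $g\equiv X^{[p]}\bmod\mu$, so $\cC$ restricts to $\Ker(F)$. Any other such subgroup $\cE$ is connected of order $p^d$. In its affine algebra each $X_l^p$ is $\mu$ times an element which vanishes on the zero section, and so lies in the ideal generated by $X_1,\ldots,X_d$. The points of $\cE$ thus satisfy $pv(x)\geq v(\mu)+v(x)$, that is, $v(x)\geq b$. Hence $\cE\subseteq\cC$, and the orders agree.

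(3) Over $\sS_{1-w}$, duality exchanges $F$ and $V$, so the orthogonal of $\Ker(F)$ is the subgroup $\Img(V)=\Ker(F)$ of $\Gamma^\vee[p]$. Now apply (2) to $\Gamma^\vee$, which has Hodge height $w$ by (C).

(4) By (2), $(\Gamma/\cC)\times\sS_{1-w}$ is the Frobenius twist of $\Gamma\times\sS_{1-w}$. Twisting raises the determinant of the Verschiebung to the $p$-th power, and $pw<1-w$.

(5) The series $\phi(X)$ and $g$ generate the same ideal, and so do $[p](X)$ and $f$. The assertion thus follows from \eqref{vg} and \eqref{vf}.
\end{proof}

\begin{lem}\label{HTone}
In the situation of Theorem \ref{one}, suppose $w<(p-1)/p$ and $w/(p-1)<i\leq 1$. If $x\in\Gamma[p](\okbar)$ and $\HT_i(x)=0$, then $x\in\cC(\okbar)$.
\end{lem}

\begin{proof}
We may assume that $x$ is defined over $\okey$. Let $Y=(Y_1,\ldots,Y_{h-d})$ be coordinates on the formal group of $\Gamma^\vee$, and represent the character $x$ on $\Gamma^\vee[p]^0$ by a series $\chi(Y)$ with $\chi(0)=1$. By assumption, the invariant differential $d\chi/\chi$ vanishes over $\sS_i$. In particular it vanishes on the Frobenius kernel $\Spec(\cO_{K,i}[Y]/(Y^{[p]}))$, whose module of differentials is free on the $dY_l$. It follows that every non-constant monomial of $\chi$ with all exponents less than $p$ has a coefficient of valuation at least $i$. A point $y$ of $\cC(\Gamma^\vee)$ satisfies $v(y)\geq b$, whence
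\[
v(\chi(y)-1)\geq\min(i+b,\,pb)>1/(p-1).
\]
As $\chi(y)$ is a $p$-th root of unity, it equals $1$. So $x$ is orthogonal to $\cC(\Gamma^\vee)=\cC^\bot$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (A), we may assume $\cG=\Gamma[p^n]$. We keep the notation $b=i_1=(1-w)/(p-1)$, and note that $\cC_1=\cC(\Gamma)$.

\smallskip
\emph{Step 1: successive quotients.}
Put $\Gamma_0=\Gamma$. By Theorem \ref{one} (4) and the assumption on $w$, we can define inductively the isogenies
\[
\phi_k:\Gamma_k\to\Gamma_{k+1}=\Gamma_k/\cC(\Gamma_k)\qquad(0\leq k<n),
\]
and $\Hdg(\Gamma_k)=p^kw<p/(p+1)$ for these $k$. Let $\psi_k:\Gamma_{k+1}\to\Gamma_k$ be the isogeny with $\psi_k\phi_k=p$. Put $\Phi=\phi_{n-1}\cdots\phi_0$ and $\Psi=\psi_0\cdots\psi_{n-1}$, so that $\Psi\Phi=p^n$. Then $\cH=\Ker(\Phi)$ is a connected finite flat closed subgroup scheme of $\cG$ of order $p^{nd}$. Over $\sS_{1-p^{n-1}w}$, each $\phi_k$ is the Frobenius followed by an isomorphism, so $\cH$ restricts to $\Ker(F^n)$. By Theorem \ref{one} (1), the degree of $\Ker(\psi_k)$ is $p^kw$. Hence $\cG/\cH\simeq\Ker(\Psi)$ has degree $\sum_{k<n}p^kw=\delta$.

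\smallskip
\emph{Step 2: lower ramification and freeness.}
Let $x\in D$ satisfy $v(x)<i_n$. For $0\leq k<n$, we have
\[
p^kv(x)<p^ki_n\leq(1-p^kw)/(p-1).
\]
Applying Theorem \ref{one} (5) to $\phi_0,\ldots,\phi_{n-1}$ in turn, we find $v(\Phi(x))=p^nv(x)$, so that $\Phi(x)\neq 0$. This proves $\cH\subseteq\cG_{i_n}$.

A finite abelian group $L$ killed by $p^n$ satisfies $|L|\leq|L[p]|^n$, with equality only if it is free over $\bZ/p^n\bZ$. Thus, for a subgroup $L$ of $\cG(\okbar)$,
\begin{equation}\label{count}
\cH(\okbar)\subseteq L,\ \ L[p]\subseteq\cC_1(\okbar)\ \Longrightarrow\ L=\cH(\okbar)\simeq(\bZ/p^n\bZ)^d.
\end{equation}
By Theorem \ref{one} (1), this applies to $L=\cG_i(\okbar)$ for $\rho<i\leq i_n$. Hence $\cH=\cC_n=\cG_i$. With Step 1, this proves the first sentence of (1), the parts (a) and (d), and the first equality of (c). The same argument at level $m<n$ gives $\cC_m=\Ker(\phi_{m-1}\cdots\phi_0)$. So $\cC_m(\okbar)\subseteq\cC_n(\okbar)[p^m]$, and (e) follows since both groups have order $p^{md}$.

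\smallskip
\emph{Step 3: duality.}
If isogenies $\phi:\Gamma'\to\Gamma''$ and $\psi:\Gamma''\to\Gamma'$ satisfy $\psi\phi=p^m$, then $\Ker(\phi)=\psi(\Gamma''[p^m])$, and therefore $\Ker(\psi^\vee)=\Ker(\phi)^\bot$ in $(\Gamma')^\vee[p^m]$. By Theorem \ref{one} (3), the kernel of $\psi_k^\vee:\Gamma_k^\vee\to\Gamma_{k+1}^\vee$ is thus $\cC(\Gamma_k^\vee)$. So the $\psi_k^\vee$ are the isogenies which Step 1 attaches to $\Gamma^\vee$. By Step 2, the canonical subgroup of $\cG^\vee$ is $\Ker(\Psi^\vee)=\Ker(\Phi)^\bot=\cC_n^\bot$. This is (b).

\smallskip
\emph{Step 4: the Hodge-Tate map.}
Suppose $w<(p-1)/p^n$, or equivalently $1-\delta>w/(p-1)$. Put $L=\Ker(\HT_{n-\delta})$ and $\omega=\omega_{\Gamma^\vee}$. By (b), and (a) for $\cG^\vee$, the group scheme $\cC_n^\vee=\cG^\vee/\cC_n^\bot$ has degree $\delta$. Hence $\omega_{\cC_n^\vee}$ is killed by an element of valuation $\delta$, and its image in $\omega_{\cG^\vee}=\omega/p^n\omega$ vanishes in $\omega\otimes\cO_{\Kbar,n-\delta}$. By the functoriality of the Hodge-Tate map, $\cC_n(\okbar)\subseteq L$.

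The inclusion $\Gamma[p]\to\cG$ is dual to $p^{n-1}:\Gamma^\vee[p^n]\to\Gamma^\vee[p]$, which induces $p^{n-1}:\omega/p\omega\to\omega/p^n\omega$. So $L[p]$ is the kernel of the map $\HT_{1-\delta}$ of $\Gamma[p]$. By Lemma \ref{HTone} it lies in $\cC_1(\okbar)$, and \eqref{count} gives (3).

\smallskip
\emph{Step 5: upper ramification.}
Let $\rho<i\leq i_n$ and $j=p^ni+\delta$. We first show $\cG^j\subseteq\cC_n$. For $x\in D$ with $\rho<v(x)<i$, we have
\[
\rho<v([p^k](x))<p^ki+w(p^k-1)/(p-1)\qquad(0\leq k\leq n).
\]
This follows by induction from Theorem \ref{one} (5), because $[p]$ does not decrease $v$ and the right-hand side is at most $b$ for $k<n$. In particular, $v([p^n](x))<j$.

Suppose that a point $z$ of the affinoid $Z^j$ of \eqref{tube} satisfies $\rho<v(z)<i$. It defines a point of $\cG(\cO_{\Kbar,j})$, which lies in the unit component since $v(z)>0$. By (B), this point is the reduction of some $x\in D$ with $v([p^n](x))\geq j$. The $T_l$ and the $X_l$ both generate the augmentation ideal of the unit component, and $v(z)<j$, so $v(x)=v(z)$. This contradicts the previous paragraph. Hence $Z^j$ is the disjoint union of the loci $v(z)\geq i$ and $v(z)\leq\rho$, each of which is a finite union of affinoid subdomains. The component of the origin lies in the first, so $\cG^j\subseteq\cG_i=\cC_n$.

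Since $\cG^j$ decreases with $j$, it is enough to prove the opposite inclusion for $j=p^ni_n+\delta=1+b$. In the coordinates of Lemma \ref{normal}, consider the closed polydisc
\[
P=\{x\in D\mid v(h_lx_l^p)\geq 1+b\text{ for all }l\}.
\]
Its points satisfy $v(x)\geq(1+b-w)/p=b$. By \eqref{hyp} we have $p^2b>1+b$, so \eqref{eqnormal} gives $v(f(x)-Hx^{[p]})\geq 1+b$ whenever $v(x)\geq b$. Therefore
\[
P=\{x\in D\mid v(x)\geq b,\ v([p](x))\geq j\}\supseteq\cC_1(\okbar).
\]
By (B), $[p^{n-1}]^{-1}(P)$ is an affinoid which is finite flat over $P$. Let $U$ be its geometric connected component containing the origin. It is again finite flat over the connected space $P$, so it surjects onto $P$. Lift the restrictions of $T_1,\ldots,T_r$ to the unit component of $\cG$ to series $\tau_1,\ldots,\tau_r\in I$. Each $u_l(\tau)$ lies in the ideal $([p^n](X))$, and $v([p^n](x))\geq j$ on $U$. So $\tau$ maps $U$ into $Z^j$, and hence into the component of the origin. Thus the points of $U$ above $\cC_1(\okbar)$ belong to $\cG^j(\okbar)$, and
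\[
p^{n-1}\cG^j(\okbar)\supseteq\cC_1(\okbar)=p^{n-1}\cC_n(\okbar).
\]
Since $\cC_n(\okbar)$ is free over $\bZ/p^n\bZ$, its subgroup $\cG^j(\okbar)$ generates it modulo $p$, and so is equal to it. This completes the proof of (c).

Finally, (c) says that $\cG^j=\cC_n$ for $p^n\rho+\delta<j\leq p^ni_n+\delta$. These two bounds are $w(p^n+p^{n-1}-1)/(p-1)$ and $(p-w)/(p-1)$, and (4) follows.
\end{proof}

\end{document}
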